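# Implementing Strategy-Proof Rules through Local Improvement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mechanism is local improvement solvable if a participant who keeps switching to a better neighboring strategy must end at a dominant one. Zhang (2026) introduced this criterion and asked which strategy-proof rules can be implemented under it. I answer the question for finite rules with any number of participants, when the designer may run a lottery with arbitrarily small probability. The answer turns on the rank $R$ of the rule, the dimension of the span of its payoff differences. On a convex domain, with a mild restriction on tie-breaking, $R$ neighbors per strategy suffice, and every comparison between neighbors reduces to one case. Under an interiority condition, no implementation has fewer. On any domain, $6R+5$ neighbors suffice for random improvements to reach a dominant strategy in expected time polynomial in $R$ and the logarithm of the number of outcomes. Without lotteries, a certificate number of the domain determines the number of neighbors needed, up to a factor of about two. It can be exponentially larger than the rank.

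*JEL codes:* C72, D44, D47, D82.

## 1. Introduction

A dominant strategy helps the designer only if participants can find it. Zhang (2026) proposes that they find it by small changes. A participant compares her strategy with its neighbors and switches whenever one is never worse and sometimes better. The mechanism is local improvement solvable if this process can stop only at a dominant strategy. Zhang verifies the property for two auctions and three matching mechanisms, and leaves open which other strategy-proof rules have such an implementation.

Every strategy-proof mechanism qualifies if all strategies are neighbors, so the question is how much can be demanded of the neighbor relation. I consider three demands: each strategy should have few neighbors, each comparison should be easy, and the search should be short.

Suppose you value a first unit of a good at \$5.70 and a second at \$3.20, and you bid whole dollars in a Vickrey auction. The bids $(6,4)$ are dominant for all values in the square $[5,6]\times[3,4]$. To confirm them you check four neighbors, one for each side of the square. Now let the auctioneer ask for a third bid, on the gap between your two values, consistent with the first two. It is used only in a rare lottery that rewards a truthful answer. Your dominant strategy becomes $(6,4,3)$, and the values for which it is dominant form a triangle. You need to check only $(7,4,3)$, $(6,3,3)$, and $(6,4,2)$. Asking for more information has reduced the number of comparisons.

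The example generalizes. View each payoff difference between two messages, in a fixed contingency, as a function of the participant's type. The rank $R$ of the rule is the dimension of the span of these functions. It is at most $d+1$ when utility is affine in a $d$-dimensional type, however many outcomes and opponents there are.

Theorem 1 characterizes the rules on convex domains that can be implemented with $k$ neighbors per strategy. Theorem 2 shows that $R$ neighbors always suffice and that, under an interiority condition, $R$ are necessary. In the optimal mechanism a strategy is a list with $R$ entries, and a move changes one entry. Each move has the same effect in every contingency, up to a nonnegative factor, so evaluating it involves only one case. Zhang's neighbor relations turn out to be optimal for the second-price auction and for matching. For the Vickrey auction with demand for $L$ units, the optimum is $L+1$ rather than $2L$.

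Few neighbors do not ensure a short search. Theorem 3 shows that a constant factor more neighbors do, on any domain. From any starting strategy, a participant who picks an improving neighbor at random reaches a dominant strategy in expected time polynomial in $R$ and the logarithm of the number of outcomes. She needs no memory and no beliefs. On convex domains, a variant keeps every comparison one-case, at an additive cost that cannot in general be avoided.

These results use lotteries. Theorem 4 treats deterministic mechanisms with ordinal preferences, and shows that lotteries can reduce the number of neighbors exponentially.

Section 2 reviews related work and Section 3 sets up the model. Section 4 treats convex domains, Section 5 the length of the search, and Section 6 deterministic mechanisms. Section 7 concludes. The longer proofs are in Appendix A.

## 2. Related literature

Zhang (2026) is the closest antecedent. The criterion and the design question come from that paper, as does the observation that neighbors in the classical mechanisms are compared in one case. The criterion is an alternative to the obviousness concepts of Li (2017) and Pycia and Troyan (2023).

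Yang and Dworczak (2026) study a single agent who searches a menu arranged on a line, or on a product of lines whose coordinates select from separate component menus. They characterize the menus on which local optima are global, and find strong restrictions on multidimensional screening. I allow several participants and let the designer choose the neighbor relation. For an additive buyer of $d$ goods, the restrictions then vanish, up to an arbitrarily small perturbation, once $d+1$ neighbors are allowed.

Several ingredients are known. Following a segment of types from one region to the next is the method of the local incentive compatibility literature, including Carroll (2012) and Archer and Kleinberg (2014). Frongillo and Kash (2021) and Joswig, Klimm, and Spitz (2022) study the polyhedral subdivisions induced by truthful mechanisms. The necessity argument in Theorem 1 adapts the classical link between exact neighborhoods and polyhedral adjacency (Savage 1976). Eliciting preferences through a lottery of small probability follows Abreu and Matsushima (1992). The certificate number in Theorem 4 is a version of the extended teaching dimension of Hegedüs (1995).

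The constructions use two published theorems, stated where they are needed. One concerns barycentric subdivisions (Ewald and Shephard 1974). The other concerns point location in hyperplane arrangements (Meiser 1993; Kane, Lovett, and Moran 2018). Random improvement along the edges of a polytope can take superpolynomial time (Friedmann, Hansen, and Zwick 2011). Theorem 3 avoids this obstacle by adding strategies that record the progress of the search.

## 3. The model

### 3.1 Basic setup

There are $n$ players and a set $\Omega$ of outcomes. Player $i$ has a type $\theta_i\in\Theta_i$ and utility $u_i(\omega;\theta_i)$. Except in Section 6, finite lotteries over outcomes are themselves outcomes and are evaluated by expected utility.

A mechanism has finite strategy sets, a finite set of moves of nature, and an outcome function $f$. A contingency for a player specifies nature's move and the others' strategies. A strategy is dominant if it is optimal in every contingency. It improves another strategy if it is weakly better in every contingency and strictly better in one.

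Each strategy set carries a symmetric neighbor relation. The *degree* for a player is the largest number of neighbors of any of her strategies. A *run* moves to an improving neighbor until none exists. Runs are finite because improvement is transitive and irreflexive.

The mechanism is local improvement solvable, or *solvable* for short, if for every type of every player each strategy without an improving neighbor is dominant. This is equivalent to Zhang's definition by Theorem 1(a) of that paper.

**Definition 1 (Rule).** *A rule consists of a finite set $S_0$ of moves of nature, finite message sets $M_i$, onto maps $m_i:\Theta_i\to M_i$, and an outcome function $g:S_0\times\prod_i M_i\to\Omega$. It is strategy-proof if $m_i(\theta_i)$ is always dominant for $\theta_i$.*

All rules below are strategy-proof.

**Definition 2 (Implementation).** *A mechanism implements the rule if its moves of nature include $S_0$ and it has dominant strategies $\sigma_i(\theta_i)$ with*
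$$f(s_0,\sigma(\theta))=g(s_0,m(\theta))\qquad\text{for all }s_0\in S_0\text{ and all }\theta.$$

I call the additional moves of nature *audits*. Solvability does not depend on their probability, which can be arbitrarily small. The definition is more permissive than Zhang's in two respects: it allows audits, and types who share a message may use different strategies. Section 4.4 shows when audits can be moved off the path of play.

In all the constructions below, each strategy names a message, and $g$ is applied to the named messages unless there is an audit. Every run therefore ends at a message that is dominant in the original rule.

### 3.2 Rank and one-case comparisons

Fix a player and drop her subscript. A *comparison* of a mechanism or rule is a function
$$\theta\mapsto u(f(s',c);\theta)-u(f(s,c);\theta),$$
where $s,s'$ are her strategies and $c$ is a contingency.

**Definition 3 (Rank).** *Let $H$ be the set of nonzero comparisons of the rule, let $N=|H|$, and let $V$ be the linear span of $H$. The rank of the rule for the player is $R=\dim V$.*

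The number $N$ is at most the square of the number of outcomes of the rule. A player of rank zero needs no neighbors, so I assume $R\ge1$.

**Definition 4 (One-case mechanism).** *A mechanism is one-case if, for every two neighbors $s,s'$, there is a function $\ell$ of the type such that their comparison in each contingency is a nonnegative multiple of $\ell$.*

In the second-price auction, the bids $b$ and $b+1$ have $\ell(\theta)=\theta-b$.

A type determines a point $\hat\theta$ of the dual space $V^*$ by $\hat\theta(h)=h(\theta)$. Each $h\in V$ is then a linear function on $V^*$, written $h(z)$. Let $C$ be the set of positive multiples of the points $\hat\theta$. Positive scaling changes no signs, so I treat the points of $C$ as types. The same notation applies when $V$ is enlarged by finitely many other payoff differences.

Small elements of $V$ can be offered as lotteries. Choose a basis $h_1,\dots,h_R$ from $H$, with $h_j=u(a_j;\cdot)-u(b_j;\cdot)$. For $p=\sum_j p_jh_j$ with $|p_j|\le 1/(2R)$, let $\lambda(p)$ put weight $1/(2R)+p_j$ on $a_j$ and weight $1/(2R)-p_j$ on $b_j$. Then
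$$u(\lambda(p);\theta)=u(\lambda(0);\theta)+p(\theta).\tag{1}$$
These lotteries use only outcomes of the rule. All polytopes in $V$ below are scaled so that $\lambda$ is defined on them.

## 4. The number of neighbors on convex domains

Call a type *tie-free* if no element of $H$ vanishes at it.

**Definition 5 (Convex rule).** *A rule is convex if, for every player, the type space is convex, utility is affine in the type, and every message is dominant for some tie-free type.*

The last condition excludes messages reserved for breaking exact ties. For a convex rule, $C$ is convex and spans the dual space, so it has a nonempty interior. Any segment from an interior point to a point of $C$ stays in the interior, except possibly at its end. In particular, the interior points that avoid finitely many given hyperplanes are dense in $C$.

### 4.1 A characterization

A *menu* is a finite set of outcomes, called items. The *cell* of an item is the set of types for which it is best. Three further terms are needed.

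- A menu is *essential* if each item is the only best item for some type.
- Two items are *adjacent* if, for some type, the set of best items consists of exactly these two.
- A menu is *revealing* if, for each item, some message is dominant throughout its cell.

Any menu can be made essential by merging items with identical utility functions and then deleting those that are never the only best item. By density, this does not change any type's maximum utility.

**Theorem 1.** *A convex rule has a solvable implementation of degree at most $k_i$ for each player $i$ if and only if each player has an essential revealing menu in which every item is adjacent to at most $k_i$ others. The implementation can then be taken to be one-case.*

The proof is in Appendix A.1. Given the menus, each player chooses an item. The item determines her message, and she receives it in her audit. Conversely, averaging the outcomes of each strategy over all contingencies turns a solvable mechanism into a menu. Each wall of a cell then requires its own neighbor.

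The problem with several participants thus separates into one problem for each. Moreover, requiring one-case comparisons never increases the number of neighbors needed.

### 4.2 The rank theorem

For a message $m$, let $D_m\subset V^*$ be the cone on which all comparisons of $m$ against other messages are nonnegative. Its points in $C$ are the types for which $m$ is dominant. It has full dimension by Definition 5. It contains no line, because the comparisons involving $m$ span $V$.

**Definition 6 (Interior rule).** *A convex rule is interior for a player if some $D_m$ has a two-dimensional face whose nonzero points lie in the interior of $C$.*

Each of the following conditions is sufficient.

1. $R\ge2$ and $C=V^*$. The equality holds, for example, when utilities over a finite set of objects are unrestricted.
2. $\Theta$ is open in $\mathbb R^d$, and the types for which some message $m$ is dominant form a compact set. That set is then a full-dimensional polytope, $R=d+1$, and $D_m$ is the cone over it.

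**Theorem 2.** *(a) Every convex rule has a solvable one-case implementation of degree at most $R_i$ for each player $i$.*

*(b) If the rule is interior for player $i$, every solvable implementation has degree at least $R_i$ for her.*

The hyperplanes $h=0$, for $h\in H$, divide $V^*$ into closed cones of all dimensions. Those of dimension $R$ are *chambers*. These cones form the normal fan of the polytope $Z=\sum_{h\in H}[-h,h]$. A *flag* is a chain $F_1\subset\dots\subset F_R$ of them with $\dim F_j=j$.

I use the following standard result (Ewald and Shephard 1974; see also Castillo and Liu 2022, Section 5).

**Fact 1.** *Given the normal fan of a full-dimensional polytope in $\mathbb R^R$, one can choose a point $z_F$ in the relative interior of each nonzero cone $F$ so that the cones generated by $z_{F_1},\dots,z_{F_R}$, over all flags, are the normal cones at the vertices of a polytope $Q$.*

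Each vertex of $Q$ has exactly $R$ edges, and two vertices are joined when their flags differ in one entry.

*Proof of Theorem 2(a).* Apply Fact 1 to $Z$. Take the menu of lotteries $\lambda(v)$ over the vertices $v$ of $Q$, and make it essential. By (1), the cell of $\lambda(v)$ is the part of $C$ in the normal cone at $v$.

If $\lambda(v)$ survives, some type lies in the interior of that cone, and hence in the interior of its chamber $F_R$. Every comparison has a constant sign there. The message of that type is therefore dominant throughout the closed chamber, so the menu is revealing.

By Lemma 1(b) in Appendix A.1, the normal cones of adjacent items share a set of dimension $R-1$. Their vertices are therefore joined by an edge of $Q$. Each item is thus adjacent to at most $R$ others, and Theorem 1 applies. $\square$

Part (b) is proved in Appendix A.2. Along the face in Definition 6, some cell needs $R-2$ walls to hold it against the face and two more to close off the ends.

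Zhang calls a neighbor relation natural if it consists of single changes in the presentation of a strategy. Here the player chooses a flag and changes one entry at a time. This generalizes the exchange of two adjacent objects in a ranking, which changes one member of the chain formed by the top object, the top two, and so on.

Using $Z$ in place of $Q$ gives a second natural presentation, which I call the *questionnaire*. The player answers one yes-or-no question for each hyperplane, consistently with some type, and a move changes one answer. The proof above shows that it is solvable and one-case, although its degree can exceed $R$. A move improves exactly when the new answer is strictly correct for her type. No answer changes twice, so every run has at most $N$ steps.

### 4.3 Classical mechanisms

Table 1 gives the smallest degree over all solvable implementations. The lower bounds cover extensive-form mechanisms as well, through their normal forms.

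| Rule | Types | Smallest degree |
|---|---|---|
| Second-price auction | values in $(0,K)$, $K\ge3$ | $2$ |
| Vickrey auction, demand for $L$ units | strictly decreasing marginal values in $(0,K)$, $K\ge2L+1$ | $L+1$ |
| Serial dictatorship, top trading cycles, deferred acceptance | all utilities over $q\ge3$ objects | $q-1$ |
| Positive posted prices for $q\ge2$ goods | all monotone valuations | $2^q-1$ |

*Table 1: Optimal numbers of neighbors, Theorem 2.*

In the auctions, bidders round their values up to integers, and a tied bid loses. Following Zhang, I assume that each residual price can take every value in $\{1,\dots,K\}$. The bid vector $(2L,2L-2,\dots,2)$ is then dominant exactly on a unit box inside the domain, so the second sufficient condition applies.

In matching, I assume Zhang's richness condition, and indifferences are broken in a fixed order. The comparisons are the differences between the utilities of two objects. Hence $R=q-1$ and $C=V^*$.

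With posted prices $p$, a basis of $V$ is given by $\theta(B)-p(B)$ over the nonempty bundles $B$. All of these vanish at the interior valuation $\theta=p$, so again $C=V^*$. A single choice at posted prices is obviously strategy-proof, yet every solvable implementation needs exponentially many neighbors.

By contrast, any finite menu for an additive buyer of $d$ goods has rank at most $d+1$. Make the menu essential, apply Theorem 2(a), and mix the audit into each outcome with weight $\varepsilon$. The result is a menu with at most $d+1$ neighbors per option, on which every local optimum is global. Each type receives an optimal choice from the original menu with probability at least $1-\varepsilon$.

### 4.4 The role of audits

Some added contingency is needed in general. With one player and one contingency, the necessity argument for Theorem 1 returns the rule's own menu. At rank three, a cell of that menu can be a polygon with arbitrarily many sides.

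With several players and money, the players can supply that contingency. Suppose $n\ge2$, utility is quasilinear, and utility differences between outcomes of the rule are bounded over types. In the mechanism of Theorem 2(a), remove the audits from nature's moves. Give each player one new strategy, an *objection*, with one ordinary strategy as its neighbor. If player $j$ alone objects, run the audit of player $j+1$ modulo $n$. If several object, choose a fixed outcome of the rule. Fine each objector more than the bound on utility differences.

Every ordinary strategy improves the objection, and improvements between ordinary strategies are unchanged. The mechanism is therefore solvable with degree at most $R_i+1$. No audit or fine occurs when dominant strategies are played, so the implementation is exact.

## 5. The length of the search

### 5.1 Random improvement

A *random run* moves at each step to an improving neighbor chosen uniformly at random.

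**Theorem 3.** *There is a polynomial $\Pi$ with the following properties, for each player and her values of $R$ and $N$.*

*(a) Every rule, on any domain, has a solvable implementation of degree at most $6R+5$ in which a random run has expected length at most $\Pi(R,\log N)$, for every type and every starting strategy.*

*(b) Every convex rule has such an implementation that is also one-case, with expected length at most $N+\Pi(R,\log N)$.*

The proof is in Appendix A.4. It gives a bound of order $R^9\log N$ for $\Pi$, up to logarithmic factors.

The mechanism adds strategies whose audit lotteries correspond to other points of $Q$. A move in a direction $e$ shows that $e(\theta)>0$, and the new strategy records this fact. A sequence of moves can therefore identify the best vertex of the current face of $Q$. If that vertex is not optimal, an improving edge leads to a face of higher dimension, which can happen at most $R$ times. The construction also ensures that a participant who starts with a false record is never stuck.

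### 5.2 Two limits

The theorem cannot be extended to all runs, and the term of order $N$ in part (b) cannot be removed.

**Proposition 1.** *(a) Every solvable implementation of the second-price auction in Table 1 has a run of length at least $K-1$.*

*(b) For every even $N\ge4$ there is a convex rule of rank two with $N$ comparisons such that, in every solvable one-case implementation, some type has a starting strategy from which all runs have length at least $N/2$.*

The proof is in Appendix A.5.

### 5.3 Mechanisms that are not strategy-proof

Zhang also asks whether local comparisons can lead to a best response when there is no dominant strategy. They can if the designer chooses the presentation.

Fix a player in any finite mechanism, and any set of pairs consisting of a type and a belief about her contingencies. Let $R$ be the dimension of the span of her expected payoff differences, as functions of these pairs.

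**Corollary 1.** *For every $\varepsilon\in(0,1)$ there is a finite list of mixed strategies, each putting probability at least $1-\varepsilon$ on a designated pure strategy, and a neighbor relation on the list of degree at most $6R+5$, with the following property. For every pair, moves that raise expected utility can stop only where the designated strategy is a best response. Random moves stop in expected time polynomial in $R$ and the logarithm of the number of pure strategies.*

*Proof.* Consider the one-player rule whose types are the pairs, whose outcomes are her mixed strategies, and which selects a pure best response. Apply Theorem 3(a) and give the audit probability $\varepsilon$. In that construction two neighbors differ either in the message or in the audit lottery, never in both. A move therefore raises expected utility exactly when it is an improvement. $\square$

## 6. Deterministic mechanisms

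Now exclude lotteries. Each outcome gives the player an alternative in a finite set $X$, and every alternative is given by some outcome. She cares only about her alternative. Her domain $\Theta$ is an arbitrary set of strict rankings of $X$.

A rule is *separating* for her if any two of her types receive different alternatives in some contingency. Every domain has such a rule: nature draws two alternatives and she receives the one she prefers.

**Definition 7 (Certificate number).** *A certificate for a ranking $P$ of $X$ is a set of pairs of alternatives such that at most one type agrees with $P$ on all of them. The certificate number $\tau$ is the least integer such that every ranking, inside or outside $\Theta$, has a certificate of size at most $\tau$.*

**Theorem 4.** *(a) Every rule has a deterministic solvable implementation of degree at most $\max\{2\tau_i+3,7\}$ for each player $i$.*

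*(b) If the rule is separating for player $i$, every deterministic solvable implementation has degree at least $\tau_i$ for her.*

The proof is in Appendix A.6. Rankings outside the domain matter because local improvement can be run for them too. Wherever such a run stops, the rejected neighbors supply a certificate.

For example, let $X$ be the bundles of $q\ge3$ goods, ranked by additive values of either sign. These rankings are the chambers of a hyperplane arrangement in $\mathbb R^q$. Chevyrev, Searles, and Slinko (2013) show that some chamber has at least $\mathrm{Fib}_{q+1}$ facets, where $\mathrm{Fib}_j$ is the $j$th Fibonacci number. The ranking across a facet differs only on pairs that tie on that facet's hyperplane. A certificate for the chamber's ranking therefore needs a separate pair for each facet.

Every separating rule on this domain thus requires degree at least $\mathrm{Fib}_{q+1}$, which grows like $1.618^q$. With lotteries and additive expected utility, the rank is at most $q$, and Theorem 3 gives degree at most $6q+5$.

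## 7. Design recommendations and conclusion

When small lotteries are available, a strategy-proof rule of low rank can always be made solvable with few neighbors and a short expected search. For interior convex rules, the rank is exactly the number of neighbors required.

Two recommendations follow. The first is to limit the number of independent trade-offs that the rule asks a participant to make. The number of outcomes matters much less. The second is to consider asking for more information than the rule needs. A finer report can have fewer neighbors, and strategies that are never recommended can shorten the search.

The results concern existence. The mechanisms can be very large, I do not show that they can be computed efficiently, and the audits need not satisfy participation constraints ex post. Two questions remain. Can degree exactly $R$ be combined with runs of length polynomial in $R$ and $N$? And which displays lead participants to make the intended comparisons? The second is Zhang's question about salience, which this paper does not address.

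## Appendix A. Proofs

### A.1 Proof of Theorem 1

For items $a,b$, write $\ell_{ab}=u(b;\cdot)-u(a;\cdot)$. Enlarge $V$ to contain these differences.

In an essential menu, $\ell_{ab}$ and $\ell_{ab'}$ are never positive multiples of each other when $a,b,b'$ are distinct. Otherwise the utility of one of $b,b'$ would be a convex combination of the utilities of the other two items.

**Lemma 1.** *Fix a convex rule and an essential menu.*

*(a) If $a$ is not best for a type, some adjacent item is strictly better for her.*

*(b) If $a$ and $b$ are adjacent, the interior points of $C$ at which exactly $a$ and $b$ are best form a nonempty relatively open subset of the hyperplane $\ell_{ab}=0$.*

*(c) If the menu is revealing and $m$ is dominant for a type, then $m$ is dominant throughout the cell of some item that is best for her.*

*Proof.* (a) Let $z$ be the type. Choose an interior point $z'$ of $C$ at which only $a$ is best. Choose it outside the span of $z$ and $J$, for each subspace $J$ defined by the vanishing of two linearly independent item differences. These spans are finitely many proper subspaces, so the choice is possible. The segment $[z',z)$ then avoids every such $J$.

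Move from $z'$ toward $z$. Before reaching $z$, there is a first point at which some item $b$ ties with $a$. All differences $\ell_{ab}$ that vanish there are proportional, and all are negative at $z'$. Since the menu is essential, there is only one such $b$, so it is adjacent to $a$. By linearity, $\ell_{ab}(z)>0$.

(b) Take a type at which exactly $a$ and $b$ are best, and a ball around it on which every other item is worse than both. The function $\ell_{ab}$ takes both signs on the interior of $C$, since the menu is essential. Moving slightly toward such points gives interior points of $C$ in the ball with either sign. The segment between them contains the required point. The conditions other than $\ell_{ab}=0$ are open.

(c) The types for which $m$ is dominant form a convex set with nonempty interior, by Definition 5. The given type is therefore a limit of tie-free types in this set. Along a subsequence they share a best item $a$, which is also best in the limit.

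Let $m'$ be dominant throughout the cell of $a$. Both $m$ and $m'$ are dominant at a tie-free type, so every comparison between them vanishes there and hence is identically zero. Thus $m$ is dominant throughout the cell. $\square$

*Sufficiency.* A strategy is a pair $(a,m)$ of an item and a default message. It names $m$ if $m$ is dominant throughout the cell of $a$. Otherwise it names a fixed message that is. The default serves only to distinguish messages with identical payoffs for the sender. The neighbors of $(a,m)$ are the pairs $(b,m)$ with $b$ adjacent to $a$.

At nature's moves in $S_0$, apply $g$ to the named messages. Add one audit for each player, in which the outcome is her item. A strategy is then dominant exactly when its item is best. By Lemma 1(c), each type $\theta$ has a dominant strategy naming $m(\theta)$, so the mechanism implements the rule.

Consider a move from $(a,m)$ to a neighbor $(b,m)$. In the player's own audit the comparison is $\ell_{ab}$, and in the other audits it is zero. In any remaining contingency it is a comparison $h$ between the two named messages. Both messages are dominant on the set in Lemma 1(b), so $h$ vanishes on that set and $h=t\ell_{ab}$ for some $t$. At a type for which only $b$ is best, $h\ge0$ and $\ell_{ab}>0$. Hence $t\ge0$.

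The mechanism is therefore one-case, and the move improves exactly when $\ell_{ab}(\theta)>0$. Lemma 1(a) gives solvability.

*Necessity.* Take a solvable implementation, and enlarge $V$ to contain all its comparisons. For each strategy $s$, let $\bar s$ be the lottery that draws a contingency uniformly and gives the outcome of $s$ there. Since every type has a dominant strategy, $\bar s$ is best among these lotteries exactly when $s$ is dominant. Make this menu essential.

Fix a remaining item $a$. Choose a type $\theta$ at which only lotteries with the same utility function as $a$ are best, and put $s=\sigma(\theta)$. The cell of $a$ is the set of types for which $s$ is dominant. When nature's move is in $S_0$ and the others follow $\sigma$, the strategy $s$ gives the outcomes of $m(\theta)$. The outcomes of every other message are available through $\sigma$ as well. So $m(\theta)$ is dominant throughout the cell, and the menu is revealing.

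Let $b$ be adjacent to $a$. Choose $z$ in the set of Lemma 1(b) so that every comparison vanishing at $z$ is a multiple of $\ell_{ab}$. Approach $z$ by types with $\ell_{ab}>0$. For each of them, $s$ is not dominant and so has an improving neighbor. Along a subsequence this is the same neighbor $s_b$.

In the limit, $s_b$ is weakly better than $s$ at $z$ in every contingency. Since $s$ is dominant at $z$, all their comparisons vanish there. The comparisons of $s_b$ against $s$ are therefore multiples of $\ell_{ab}$. Improvement along the subsequence makes the multiples nonnegative and not all zero.

Thus $s_b$ determines $\ell_{ab}$ up to a positive factor, and so determines $b$. The strategy $s$ has at least as many neighbors as $a$ has adjacent items. $\square$

### A.2 Proof of Theorem 2(b)

By the necessity argument, it suffices to show that every essential revealing menu has an item adjacent to at least $R$ others.

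Let $V'$ be spanned by $V$ and the item differences, and let $C'$ be the cone of types in its dual. The restriction map $\rho:(V')^*\to V^*$ is onto and sends $C'$ onto $C$. By convexity it sends the interior of $C'$ onto the interior of $C$.

Let $E$ be the face of $D_m$ in Definition 6. Join nonzero points of its two extreme rays by a segment, and extend the segment slightly at both ends within the interior of $C$. The new endpoints lie outside $D_m$, because $D_m\cap\operatorname{span}E=E$. Lift them to interior points of $C'$, and let $I$ be the segment between the lifts.

Choose $z_0\in I$ with $\rho(z_0)\in E$ so that every item difference vanishing at $z_0$ vanishes on all of $I$. This excludes only finitely many points of an interval. By Lemma 1(c), some item $a$ is best at $z_0$ and has its cell inside $\rho^{-1}(D_m)$. By Lemma 1(a), that cell is
$$\{z\in C':\ \ell_{ab}(z)\le0\text{ for all }b\text{ adjacent to }a\}.$$

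Let $A_0$ be the set of adjacent items $b$ with $\ell_{ab}(z_0)=0$. Suppose $\ell_{ab}(w)=0$ for all $b\in A_0$. Then both points $z_0\pm\eta w$ lie in the cell for small $\eta>0$. Their images lie in $D_m$ and have their midpoint in the face $E$, so both lie in $E$. Hence $w\in\rho^{-1}(\operatorname{span}E)$. This subspace has codimension $R-2$, so $|A_0|\ge R-2$.

Each endpoint of $I$ lies outside the cell, so $\ell_{ab}$ is positive there for some adjacent $b$. Such a $b$ is not in $A_0$, by the choice of $z_0$. The same $b$ cannot serve both endpoints, because $\ell_{ab}(z_0)\le0$. There are thus at least $|A_0|+2\ge R$ adjacent items. $\square$

### A.3 From directed moves to neighbors

**Lemma 2.** *Take a finite directed graph without loops in which every node has at most $r$ outgoing arcs. One can replace each node by a finite nonempty set of copies and form an undirected graph on the copies, of degree at most $2r+1$, with two properties. For every arc $x\to y$, each copy of $x$ is joined to a copy of $y$. Every edge arises from an arc in this way.*

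*Proof.* Let $A$ be the adjacency matrix, and put
$$\nu=\sum_{t\ge0}(r+1)^{-t}(A^{\mathsf T})^t\mathbf 1.$$
The spectral radius of $A$ is at most $r$, so the series converges. Its sum is positive and is the unique solution of $\nu=\mathbf 1+A^{\mathsf T}\nu/(r+1)$. It is therefore rational and satisfies $\sum_{x\to y}\nu_x\le(r+1)\nu_y$ for every $y$.

Scale $\nu$ to integers and make $\nu_x$ copies of $x$. Each copy sends one edge for each outgoing arc. Distribute the edges sent to $y$ so that each of its copies receives at most $r+1$. $\square$

When nodes are strategies, copies produce the same outcomes as their originals. If every strategy that is not dominant has an improving outgoing arc, the resulting mechanism is solvable.

### A.4 Proof of Theorem 3

I use Theorem 1.1 of Kane, Lovett, and Moran (2018).

**Fact 2.** *For any $J$ vectors in $\mathbb R^d$, a deterministic decision tree finds the signs of their inner products with any unknown $z\in\mathbb R^d$ using $O(d^4\log(2d)\log(2J))$ queries. Each query asks whether some $\langle z,e\rangle$ is positive, zero, or negative.*

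Let $Q$ be the polytope of Section 4.2, whose construction does not use convexity of the domain. It has at most $(2N)^R$ vertices. Indeed, there are at most $N^R$ chains of linear spans of flags. Given the spans and $F_{j-1}$, there are two choices of $F_j$.

Fact 2 therefore gives a bound $\Delta=O(R^5\log(2R)\log(2N))$ on the number of queries needed to compare all vertices of any face of $Q$. Only directions parallel to that face are queried. Put
$$k=6R+5,\qquad T=(R+1)(2\Delta+R),\qquad \beta=\lceil k\ln(2T)\rceil,\qquad \Lambda=1+T\beta.$$
Call $p\in Q$ *optimal* for $\theta$ if it maximizes $p(\theta)$ over $Q$.

**Step one: escape routes.** Write each $p\in Q$ as a convex combination, with positive weights, of at most $R+1$ vertices. Let $w(p)$ be one of them. Let $B(p)$ consist of these vertices and the $R$ vertices joined to $w(p)$, so $|B(p)|\le2R+1$.

If $p$ is optimal, so is $w(p)$. If $p$ is not optimal, some vertex in $B(p)$ is strictly better than $p$. Otherwise all vertices in the combination would tie with $p$, and no edge at $w(p)$ would improve. That would make $w(p)$, and hence $p$, optimal.

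**Step two: search trees.** At each vertex of $Q$, root a finite tree. Each node $y$ carries a point $p(y)\in Q$, and the root carries the vertex.

A node with point $p$ that is not a leaf has a child with point $(p+b)/2$ for each $b\in B(p)$. Unless it is the root, it also *tests* a direction $e\in V$. It then has one more child, the *test child*, with point $p+\delta e$, where $\delta>0$ and $p+2\delta e\in Q$.

Let $\Phi(y)$ be the smallest face containing $p(y)$. A child's point is the midpoint between its parent's point and a point of $Q$, so these faces weakly grow down the tree. Every tested direction will be a nonnegative multiple of $b-a$, with $b\in Q$ and $a\in\Phi(y)$. The required $\delta$ then exists, because $p(y)$ is in the relative interior of $\Phi(y)$.

Along any downward path from a child of the root, tests occupy consecutive blocks of $\beta$ steps, with one direction tested throughout a block. The test returns *yes* if the path moves to a test child at least once in the block, and *no* otherwise. The path so far determines the next test through the following routine, which proceeds in rounds.

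1. Let $\Phi$ be the face of the node at which the round starts. Run the decision tree that compares the vertices of $\Phi$. Answer a query $e$ by testing $e$ and then $-e$. The answer is positive if the first test returns yes, negative if only the second does, and zero otherwise.
2. Let $a$ be a best vertex of $\Phi$ according to the answers, or any vertex of $\Phi$ if they are inconsistent.
3. Test $b-a$ for each of the $R$ vertices $b$ joined to $a$ in $Q$. If all these tests return no, or if this is round $R+1$, end the path at a leaf with *output* $a$. Otherwise start a new round.

A path contains at most $T$ tests, so the trees have depth at most $\Lambda$.

Say that a test of $e$ is *correct* for $\theta$ if it returns yes exactly when $e(\theta)>0$. If all tests on a path are correct, its output is optimal. To see this, suppose a test of $b-a$ in item 3 returns yes. Since $a$ is best in $\Phi$, the vertex $b$ lies outside $\Phi$. The face of the test child contains $a$ and is parallel to $b-a$, so it contains $b$. The dimension of the face therefore rises in that round. By round $R+1$, all tests in item 3 must return no, and then $a$ is optimal.

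Draw an arc from each node to each of its children. Draw arcs from a leaf $y$ to the roots at its output and at the vertices in $B(p(y))$. Each node has at most $2R+2$ outgoing arcs. By step one, a node whose point is not optimal has an arc to a strictly better point.

**Step three: the mechanism.** The *base mechanism* is the rule itself in part (a) and the questionnaire in part (b). A strategy is a pair $(y,s)$ of a tree node and a base strategy. At the base mechanism's moves of nature, the base strategies determine the outcome. Each player also has a new audit, with outcome $\lambda(p(y))$.

Every arc $y\to y'$ gives a *search arc* $(y,s)\to(y',s)$. By (1), it improves exactly when $p(y')(\theta)>p(y)(\theta)$.

There are also *base arcs*. Let $F_1\subset\dots\subset F_R$ be the flag of the vertex $w(p(y))$. Every nonzero point of its normal cone lies in the relative interior of some $F_j$, namely the last one whose generator has a positive coefficient. Call $j$ *occupied* if that relative interior contains a type.

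- In part (a), take the largest occupied $j$, and let $m_y$ be the message of a type in the relative interior of $F_j$. It is dominant for every type in the closed cone $F_j$. If no index is occupied, choose $m_y$ arbitrarily. Add the arc $(y,s)\to(y,m_y)$ for each $s\ne m_y$.
- In part (b), improvement and dominance in the questionnaire depend only on the signs of the elements of $H$. For each occupied $j$ on whose relative interior $s$ is not dominant, choose a neighbor $s'$ that improves $s$ there. Add the arc $(y,s)\to(y,s')$.

Each strategy has at most $3R+2$ outgoing arcs. Lemma 2 gives a mechanism of degree at most $k$.

A strategy is dominant exactly when its point is optimal and its base strategy is dominant. The mechanism therefore implements the rule. If the point is not optimal, some search arc improves. If the point is optimal, so is $w(p(y))$, and $\hat\theta$ lies in its normal cone. Then either $s$ is dominant, as it always is when $\hat\theta=0$, or some base arc improves. So the mechanism is solvable.

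A search step changes the outcome only in one audit. Hence the mechanism in part (b) is one-case.

**Step four: the expected length.** Fix a type and first count search steps, which may follow an arc in either direction. They continue exactly until the point is optimal. Condition on the history up to a search step and on the fact that it is a search step. Each improving outgoing search arc is then taken with probability at least $1/k$.

After a step from a parent to a child, the parent is strictly worse. Within a tree, a run therefore moves up for at most $\Lambda$ steps and then only down. From any node it reaches a root or an optimal point within $2\Lambda+1$ search steps.

An *attempt* starts at a root that is not optimal and ends at the next root or optimal point. It has at most $2\Lambda+2$ search steps. It *succeeds* if it ends at an optimal point.

With probability at least $1/k$, the first step of an attempt goes to a child, after which the run descends the tree. A yes is always correct, since the run takes only improving steps. If $e(\theta)>0$, the test child improves at every step of the block. The test therefore finishes with a no with probability at most
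$$(1-1/k)^\beta\le 1/(2T).$$
So, with conditional probability at least $1/2$, the run reaches an optimal point or a leaf with an optimal output. At such a leaf, if its point is not optimal, the arc to the output improves and is taken with probability at least $1/k$.

Each attempt thus succeeds with probability at least $1/(2k^2)$, whatever the history. The expected number of search steps is at most
$$G=(2k^2+1)(2\Lambda+2),$$
which is bounded by a polynomial in $R$ and $\log N$.

In part (a), every base step at a node $y$ enters or leaves the message $m_y$. A run cannot visit two copies of the same pair, so at most two base steps occur in a row. The expected length is at most $3G+2$.

In part (b), the base steps form a sequence of improvements in the questionnaire, so there are at most $N$ of them. The expected length is at most $N+G$. $\square$

### A.5 Proof of Proposition 1

Part (a). The comparisons of the mechanism are affine in the value. Let $b_1<\dots<b_r$ be the points of $(0,K)$ at which a nonzero comparison vanishes. They include $1,\dots,K-1$. Choose values $\theta_0<\dots<\theta_r$, one in each remaining interval. Let $s_0$ be dominant for $\theta_0$, and let $s_j$ be the end of a run for $\theta_j$ from $s_{j-1}$.

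By continuity, $s_{j-1}$ is dominant at $b_j$, and each step of the $j$th run is weakly improving at $b_j$. Every comparison in such a step therefore vanishes at $b_j$. These comparisons are nonnegative multiples of $\theta-b_j$, not all zero, so the step also improves for $\theta_r$. The runs thus join into a single run for $\theta_r$.

If $b_j$ is an integer, consider a contingency in which the rivals follow $\sigma$ and their highest message is $b_j$. The best payoff there is $\max\{0,\theta-b_j\}$. No affine function agrees with it on intervals on both sides of $b_j$, so $s_j\ne s_{j-1}$. The combined run has at least $K-1$ steps.

Part (b). Take one player with $\Theta=\mathbb R^2$ and all utilities linear in the type. Nature chooses one of $N/2$ pairs of outcomes $(a_j,b_j)$, whose utility differences $h_j$ are pairwise nonproportional. The rule gives her the better outcome, breaking ties as a nearby tie-free type would.

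In any implementation, each outcome $\omega$ available at nature's move $j$ satisfies
$$u(\omega;\theta)-u(b_j;\theta)\le\max\{0,h_j(\theta)\}\qquad\text{for all }\theta.$$
The left side is linear, so it vanishes on the line $h_j=0$ and is a multiple of $h_j$. A one-case step therefore changes her payoff at no more than one of these moves. A tie-free type $\theta$ who starts at $\sigma(-\theta)$ must change it at all $N/2$ of them. $\square$

### A.6 Proof of Theorem 4

Part (a). A strategy is a pair $(P,m)$, where $m$ is a message and $P$ orders each pair of alternatives, not necessarily transitively. At nature's moves in $S_0$, apply $g$ to the messages. For each player and each pair of alternatives, add an audit that gives her the one $P$ prefers. Then $(\theta,m(\theta))$ is dominant for $\theta$. Reversing a pair on which $P$ disagrees with $\theta$ is an improvement.

If $P$ is not transitive, it contains a cycle of length three. Add arcs that reverse each pair of that cycle. Every type disagrees with one of these pairs.

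If $P$ is transitive, choose a certificate of size at most $\tau$ and add arcs that reverse each of its pairs. If a type $\theta$ agrees with the whole certificate, also add an arc to $(\theta,m(\theta))$, unless it would be a loop. This last arc improves for $\theta$ unless her strategy is already dominant. Every other type can improve by a reversal.

Each strategy has at most $\max\{\tau+1,3\}$ outgoing arcs, and Lemma 2 gives the result.

Part (b). Take a solvable implementation of degree $k$ and any ranking $P$ of $X$. Run local improvement with the preference $P$, stopping at a strategy $s$. Each neighbor either gives the same alternative as $s$ in every contingency, or gives one that $P$ ranks strictly lower in some contingency. For each neighbor of the second kind, record one such pair of alternatives.

A type that agrees with $P$ on the recorded pairs has no improving neighbor at $s$, so $s$ is dominant for her. Suppose two distinct types $\theta,\theta'$ both agreed. Preferences are strict, so $\sigma(\theta)$ and $\sigma(\theta')$ would both give the same alternative as $s$ in every contingency. This contradicts separation. The recorded pairs thus form a certificate of size at most $k$. Since $P$ was arbitrary, $\tau\le k$. $\square$
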